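\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Entangled optical modes and diverging tripartite entanglement\\ on the Goldstone line of a two-mode Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how entanglement is shared among the atoms and the two optical modes of a Dicke model along its U(1)-symmetric (Goldstone) line, where the ground state stays non-Gaussian for arbitrarily large atom number $N$. Earlier work reached this line only as a limit of Gaussian states. It found unentangled optical modes, and a tripartite entanglement that does not distinguish first- from second-order transitions. We prove that both conclusions change for the exact ground state. The modes are entangled along the whole line, and we obtain the large-$N$ limits of their entanglement of formation and their negativity as explicit integrals. Both depend only on the product of the two nonzero excitation frequencies, in units of the cavity frequency. The first formula extends to every state of vanishing excitation energy, including those with broken symmetry, and the entanglement survives up to a temperature independent of $N$. The tripartite entanglement grows as $\frac12\ln N$ on this first-order line, whereas it is bounded uniformly in $N$ on the second-order lines. Away from the critical lines, we prove separability of the modes in the Gaussian theory for all frequencies and temperatures.
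\end{abstract}

\maketitle

\section{Introduction}

Entanglement has become a standard probe of quantum phase transitions~\cite{Amico}. When the broken symmetry is continuous, it is sensitive to the way the thermodynamic limit is taken. A finite system restores the symmetry by superposing all orientations of the order parameter, and this adds a logarithm of the system size to the entanglement entropy~\cite{Metlitski,VDB}.

An entropy, however, refers to a division of a pure state into two parts. With three parts, one can also ask how much entanglement resides in each pair and how much is left over~\cite{CKW}. This is harder, because the state of a pair is mixed. Known answers include the negativity between two blocks of the Lipkin-Meshkov-Glick model, which is finite at criticality~\cite{Wichterich}, and the entanglement between two regions of a condensate with fixed particle number~\cite{CSimon}.

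The two-mode Dicke model~\cite{Fan,Ivanov} combines both features. Its three parts are an atomic ensemble $\sj$ and two optical modes $\sx$ and $\sy$. Its two superradiant phases meet on a first-order line with U(1) symmetry, a situation realized with crossed cavities~\cite{Leonard}. Soldati, Mitchison and Landi~\cite{SML} mapped out its correlations, extending results for a single mode~\cite{Lambert}. From numerically computed covariance matrices, they found no entanglement between the modes anywhere in the phase diagram. They also found that the tripartite entanglement peaks in the same way at first- and second-order lines. Their method requires a Gaussian state, so they treated the Goldstone line as a limit taken after $N\to\infty$. Other related studies concern a single atom, for which the model is the $E\otimes\varepsilon$ Jahn-Teller system~\cite{JT}, or the excitation spectrum of a chiral generalization~\cite{Chiral}. To our knowledge, the large-$N$ entanglement on the line itself has not been determined.

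Here we solve this problem, starting from the Hamiltonian at finite $N$. In Sec.~\ref{sec:model} we show that every low-energy state becomes Gaussian in a frame that follows the atomic phase. In Sec.~\ref{sec:corr} we use this to find the entanglement between the modes [Eqs.~\eqref{eq:general}--\eqref{eq:mainT}], which is strictly positive in the ground state. We then show that the tripartite entanglement diverges on the first-order line but not on the second-order ones [Eqs.~\eqref{eq:tri} and~\eqref{eq:trioff}]. Section~\ref{sec:disc} discusses the scope of the results, and the longer proofs are in the appendices. We set $\hbar=k_B=1$, and $c$ denotes positive constants that do not depend on $N$.

\section{Two-mode Dicke model on the Goldstone line}
\label{sec:model}

The modes have quadratures $q_i,p_i$ and number operators $n_i$, and the atoms form a spin $j=N/2$. The Hamiltonian is
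\begin{equation}\label{eq:H}
H=\omega(n_x+n_y)+\omega_0J_z-\frac{\lambda_xq_xJ_x+\lambda_yq_yJ_y}{\sqrt j},
\end{equation}
with $\omega,\omega_0>0$ and $\lambda_x,\lambda_y\geq0$. It agrees with that of Ref.~\cite{SML} up to a parity transformation of each mode. Second-order transitions occur at $\max(\lambda_x,\lambda_y)=\lambda_c\equiv\sqrt{\omega\omega_0}$.

Unless stated otherwise, we fix a point on the Goldstone line, $\lambda_x=\lambda_y=\lambda>\lambda_c$. There $H$ commutes with $L=J_z+\ell$, where $\ell=q_xp_y-q_yp_x$. By \emph{the ground state} we mean any ground state with a definite value of $L$. We define
\begin{equation}\label{eq:D}
\kappa=\frac{\lambda}{\omega\sqrt j},\quad w=\frac{\omega_0}{\omega},\quad
D=\sqrt{1+\frac{\lambda^4-\lambda_c^4}{\omega^4}}>1.
\end{equation}

\subsection{The ring of classical ground states}

Using $J_-J_+=(j+\frac12)^2-(J_z+\frac12)^2$, one checks that $2H/\omega$ differs by a constant from the sum of squares
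\begin{equation}\label{eq:K}
K=\bm p^2+Z^\dagger Z+\kappa^2(J_z-m_0)^2,
\end{equation}
where $Z=q_x+iq_y-\kappa J_+$ and $m_0=-\frac12-j\lambda_c^2/\lambda^2$.

Following Villain~\cite{Villain}, we represent the eigenstate $|m\rangle$ of $J_z$ by the function $e^{i(m+j)\vartheta}/\sqrt{2\pi}$ of an atomic phase $\vartheta$. Then $\kappa J_+=e^{i\vartheta}R(J_z)$, with
\begin{equation}
R(m)=\kappa\sqrt{(j+\tfrac12)^2-(m+\tfrac12)^2}.
\end{equation}
We set $R=0$ where the radicand is negative. Equation~\eqref{eq:K} then defines $K$ on all functions of $\vartheta$, and $K$ commutes with the projector onto the physical subspace $|J_z|\leq j$.

Classically, the squares vanish at $J_z=m_0$ and $q_x+iq_y=re^{i\vartheta}$. This is a ring of radius $r=R(m_0)$, which grows as $\sqrt N$. The product $\kappa^2r^2$ decreases to $D^2-1$ as $N\to\infty$.

\subsection{Quantum fluctuations in a moving frame}

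Let $\bm\xi=(u,s)$ be the radial and tangential displacements of the field from the point of the ring selected by the atoms,
\begin{equation}
q_x+iq_y=e^{i\vartheta}(r+u+is).
\end{equation}
At each $\vartheta$, a wave function of $\bm\xi$ is carried to the laboratory frame by the unitary $V_\vartheta=e^{-i\vartheta\ell}e^{-irp_x}$. In the moving frame, $L=-i\partial_\vartheta-j$ acts on $\vartheta$ alone. With $t=(L-m_0)/r$, we have
\begin{equation}\label{eq:v}
v\equiv\frac{J_z-m_0}{r}=t-p_s-\frac{up_s-sp_u}{r}.
\end{equation}

Write $R(m_0+rv)=r+v\,w_N(v)$. The graph of $R$ is a half-ellipse, $m_0/j$ stays away from $\pm1$, and $rR'(m_0)=w$. Hence $|w_N|\leq c$ everywhere, and $w_N\to w$ uniformly for bounded $v$. Equation~\eqref{eq:K} becomes, without approximation,
\begin{align}\label{eq:form}
\langle\Psi|K|\Psi\rangle={}&\|\nabla_\xi\Psi\|^2+\|[u+is-v\,w_N(v)]\Psi\|^2\nonumber\\
&+\kappa^2r^2\|v\Psi\|^2 .
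\end{align}
By the triangle inequality, every state obeys
\begin{equation}\label{eq:apriori}
\av{\bm p^2+\bm\xi^2+v^2}\leq c\av K .
\end{equation}

At fixed $t$, the formal limit of Eq.~\eqref{eq:form} is
\begin{align}\label{eq:Kt}
K_t={}&p_u^2+s^2+p_s^2+[u+w(p_s-t)]^2\nonumber\\
&+(D^2-1)(p_s-t)^2+w .
\end{align}
This is an oscillator in the commuting coordinates $(u,p_s)$. Its potential has minimum value $(1-D^{-2})t^2$ and quadratic form
\begin{equation}
M=\begin{pmatrix}1&w\\ w&D^2+w^2\end{pmatrix}.
\end{equation}
Its lowest eigenvalue is therefore $k_0+(1-D^{-2})t^2$, where $k_0=w+\tr\sqrt M$. The eigenvalues $\nu_1,\nu_2$ of $\omega\sqrt M$ are the known frequencies of the gapped excitations~\cite{Chiral}, so that $D=\nu_1\nu_2/\omega^2$.

Since $\sqrt M=(M+D)/\sqrt{(1+D)^2+w^2}$, the ground state at $t=0$ is
\begin{equation}\label{eq:psiG}
\psi_G(u,p_s)\propto\exp\Big[-\frac\alpha2(u+\beta p_s)^2-\frac{D}{2\alpha}p_s^2\Big],
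\end{equation}
with $\beta=w/(1+D)$ and $\alpha=(1+\beta^2)^{-1/2}$. Put $\tilde u=u+\beta p_s$ and $\tilde s=s+\beta p_u$. Then $\psi_G$ is a product state of the canonical pairs $(\tilde u,p_u)$ and $(\tilde s,p_s)$, and the covariance matrix of $(\tilde u,p_u,p_s)$ is
\begin{equation}\label{eq:C3}
C_3=\tfrac12\operatorname{diag}(1/\alpha,\ \alpha,\ \alpha/D).
\end{equation}

\subsection{Quantum states of low energy}

Tracing out the atoms amounts to integrating over $\vartheta$. Any state therefore has
\begin{equation}\label{eq:mix}
\rho_{\sx\sy}=\int_0^{2\pi}d\vartheta\,P(\vartheta)\,V_\vartheta\tau_\vartheta V_\vartheta^\dagger ,
\end{equation}
where $P$ is the probability density of the atomic phase and $\tau_\vartheta$ is the conditional state of the field in the moving frame. For states that commute with $L$, $P=1/2\pi$.

Let $E_0$ be the ground-state energy. We say that a sequence of pure or mixed states has \emph{low energy} if $\av H-E_0\to0$ as $N\to\infty$. We prove in Appendix~\ref{app:limit} that every such sequence satisfies $\av K\to k_0$ and
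\begin{align}
\int d\vartheta\,P(\vartheta)\,\big\|\tau_\vartheta-\proj{\psi_G}\big\|_1&\to0,\label{eq:conv1}\\
\int d\vartheta\,|P(\vartheta+\eta/r)-P(\vartheta)|&\to0\label{eq:conv2}
\end{align}
for each fixed $\eta$. Thus the fluctuations are always those of $\psi_G$, and $P$ varies slowly on their scale. The density $P$ may depend on $N$. In particular, the same appendix constructs low-energy states with broken symmetry, for which $P$ concentrates at any chosen angle.

\section{Behavior of correlations on and off the Goldstone line}
\label{sec:corr}

We use the von Neumann entropy $S$, since the reasons for choosing the R\'enyi-2 entropy in Ref.~\cite{SML} are largely specific to Gaussian states. We write $h$ for differential entropy. A Gaussian mode with covariance matrix $C$ has entropy $g(2\sqrt{\det C})$, where
\begin{equation}
g(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2 .
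\end{equation}
No state with the same covariance matrix has a larger entropy.

\subsection{Mutual information}

In the ground state, $\tau_\vartheta=\proj{\psi_N}$ is pure and independent of $\vartheta$. By Eq.~\eqref{eq:apriori}, $\av{p_x^2}\leq c$, while the variances of $q_x$ and $J_z$ are at most $cr^2$. The maximum-entropy bounds at given variance yield $S(\sx),S(\sj)\leq\ln r+c$.

For a lower bound on $S(\sx)$, we apply Holevo's bound to a measurement of $q_x$ on the ensemble~\eqref{eq:mix}. The variable $X=r\cos\vartheta$ has $h(X)=\ln(\pi r/2)$, and the mean square of $q_x-X$ is at most $\av{\bm\xi^2}\leq c$. Therefore
\begin{equation}
S(\sx)\geq h(X)-h(X|q_x)\geq\ln r-c .
\end{equation}
By symmetry, $S(\sy)=S(\sx)$.

The atomic state is diagonal in $J_z$. Its eigenvalues are the weights of $V_0\psi_N$ in the eigenspaces of $\ell$. Let $\phi\in(-\pi,\pi]$ be the polar angle of $(r+u,s)$, so that $r|\phi|\leq\pi|\bm\xi|$. The Cauchy-Schwarz inequality, applied to the Fourier integral over $\phi$, bounds each weight by
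\begin{equation}\label{eq:weights}
\frac{\av{1+r^2\phi^2}}{2\pi}\int\frac{d\phi}{1+r^2\phi^2}\leq\frac cr .
\end{equation}
Hence $S(\sj)\geq\ln r-c$. Altogether,
\begin{equation}\label{eq:S}
S(\sx),\ S(\sy),\ S(\sj)=\tfrac12\ln N+O(1).
\end{equation}

As the global state is pure, every pair has mutual information $\frac12\ln N+O(1)$. To leading order, the two modes are as strongly correlated with each other as each is with the atoms.

\subsection{Entanglement of formation and negativity}
\label{sec:eof}

To isolate the quantum part of these correlations, we use two quantities. The entanglement of formation $\E$ is the least average entanglement entropy of a pure-state decomposition, discrete or continuous~\cite{Bennett,Shirokov}. The trace norm $\T(\rho)=\|\rho^\Gamma\|_1$ of the partial transpose gives the logarithmic negativity $\ln\T$~\cite{VW}.

We first explain why Ref.~\cite{SML} found no entanglement. Away from the critical lines, the fluctuation Hamiltonians derived there are positive definite. Up to exchanging $x$ and $y$, they have the form
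\begin{equation}
\sum_{i=x,y,\sj}\frac{\omega_i}2(q_i^2+p_i^2)+g_xq_xq_\sj+g_yq_yp_\sj ,
\end{equation}
where we allow $\omega_x\neq\omega_y$. This operator is invariant under the antiunitary map that reverses $p_x$, $q_y$ and $p_\sj$. Its ground and thermal states thus have $\av{q_xq_y}=\av{p_xp_y}=0$. Stationarity of $\av{q_xq_y}$ gives $\omega_x\av{p_xq_y}+\omega_y\av{q_xp_y}=0$. The block of the covariance matrix that connects the modes then has determinant
\begin{equation}\label{eq:sep}
-\av{q_xp_y}\av{p_xq_y}=\frac{\omega_y}{\omega_x}\av{q_xp_y}^2\geq0 .
\end{equation}
By Simon's lemma~\cite{RSimon}, a two-mode Gaussian state for which this determinant is nonnegative is separable. This proves the numerical finding of Ref.~\cite{SML} and extends it to all frequencies and temperatures of the Gaussian theory.

The Goldstone line behaves differently. Define
\begin{align}
f_\E(\varphi)&=g\left(\sqrt{1+\frac{(D-1)^2}{4D}\sin^22\varphi}\right),\label{eq:fE}\\
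f_\T(\varphi)&=\sqrt{1+(D-1)\sin^22\varphi}.\label{eq:fT}
\end{align}
Our main result is that \emph{every low-energy sequence of states obeys}
\begin{equation}\label{eq:general}
\E(\sx{:}\sy)=\int_0^{2\pi}d\varphi\,P(\varphi)f_\E(\varphi)+o(1),
\end{equation}
\emph{and} $\T(\rho_{\sx\sy})\geq\int Pf_\T-o(1)$. \emph{For the ground state,}
\begin{align}
\lim_{N\to\infty}\E(\sx{:}\sy)&=\frac2\pi\int_0^{\pi/2}d\varphi\,f_\E(\varphi)>0,\label{eq:mainE}\\
\lim_{N\to\infty}\T(\rho_{\sx\sy})&=\frac2\pi\int_0^{\pi/2}d\varphi\,f_\T(\varphi)>1 .\label{eq:mainT}
\end{align}
The proof is given in Appendices~\ref{app:gauss} and~\ref{app:ring}.

These formulas have a simple interpretation. By Eq.~\eqref{eq:C3}, the variance of the tangential momentum is smaller than that of the radial one by the factor $D$. Up to local displacements, $V_\varphi$ is a beam splitter of angle $\varphi$, and a beam splitter converts relative squeezing into entanglement~\cite{Kim}. Averaging over the ring does not erase this entanglement, because the two parties can learn $\varphi$ from weak local measurements.

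When $\lambda_x\neq\lambda_y$, the order parameter lies along a coordinate axis. These are the only directions in which $f_\E$ vanishes, which reconciles Eq.~\eqref{eq:general} with Ref.~\cite{SML}. Breaking the symmetry in any other direction leaves the modes entangled.

The right-hand side of Eq.~\eqref{eq:mainT} is a complete elliptic integral. The limiting logarithmic negativity rises from threshold as $(\lambda^4-\lambda_c^4)/8\omega^4$, and grows without bound at strong coupling, as $\ln(2\lambda/\pi\omega)$.

The effect does not require a temperature that vanishes with $N$. We show in Appendix~\ref{app:thermal} that there is a $T_0>0$ with the following property. For each $T<T_0$ and all large $N$, $\E(\sx{:}\sy)$ in the Gibbs state of Eq.~\eqref{eq:H} is at least half the value~\eqref{eq:mainE}.

\subsection{Tripartite entanglement}

As in Refs.~\cite{CKW,SML}, we measure tripartite entanglement by the residual
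\begin{equation}
\E(\mathsf{A};\mathsf{B}{:}\mathsf{C})=S(\mathsf A)-\E(\mathsf A{:}\mathsf B)-\E(\mathsf A{:}\mathsf C).
\end{equation}
To evaluate it in the ground state, it remains to bound $\E(\sx{:}\sj)=\E(\sy{:}\sj)$.

A measurement of $q_y$ decomposes $\rho_{\sx\sj}$ into pure states. For each outcome, we bound the entropy of $\sx$ using the Gibbs variational principle with the operator $p_x^2+(|\bm q|-r)^2$. By the Golden-Thompson inequality, its partition function is at most
\begin{equation}
\mathcal Z(q_y)=\frac1{2\sqrt\pi}\int dq_x\,e^{-(|\bm q|-r)^2}.
\end{equation}
Averaging over outcomes gives
\begin{align}
\E(\sx{:}\sj)&\leq\av{p_x^2+(|\bm q|-r)^2}+\av{\ln\mathcal Z(q_y)}\nonumber\\
&\leq c+\ln\int dq_y\,\mathcal Z(q_y)-h(q_y).
\end{align}
The second line uses $||\bm q|-r|\leq|\bm\xi|$, Eq.~\eqref{eq:apriori} and the positivity of classical relative entropy. The remaining integral is at most $cr$. The uncertainty relation $h(q_y)+h(p_y)\geq S(\sy)+\ln2\pi$~\cite{FrankLieb}, together with Eqs.~\eqref{eq:apriori} and~\eqref{eq:S}, gives $h(q_y)\geq\ln r-c$. Thus $\E(\sx{:}\sj)\leq c$.

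All three pairs therefore hold a bounded amount of entanglement. With Eq.~\eqref{eq:S}, \emph{the ground state on the Goldstone line has}
\begin{equation}\label{eq:tri}
\E(\mathsf{A};\mathsf{B}{:}\mathsf{C})=\tfrac12\ln N+O(1)
\end{equation}
\emph{for every ordering of the parties.} For $\mathsf A=\sj$, the same formula holds with R\'enyi-2 entropies. Indeed, these never exceed their von Neumann counterparts, and Eq.~\eqref{eq:weights} supplies the lower bound.

We now compare this with the rest of the phase diagram. Take $\lambda_y\leq\lambda_x$ without loss of generality, let $\Lambda=\max(\lambda_x,\lambda_c)$, and assume $\lambda_y<\Lambda$. This excludes only the Goldstone line and its endpoint. Put $\omega'=\omega\lambda_y^2/\Lambda^2$ and $\Delta=\Lambda^2/\omega$. Completing the squares in $q_x$ and $q_y$, and then in $J_z$, we find
\begin{align}
H-(\omega-\omega')n_y&\geq-\omega-\frac{\Delta}{2j}(J_x^2+J_y^2)+\omega_0J_z\nonumber\\
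&\geq-\omega-\frac\Delta2-\frac j2\Big(\Delta+\frac{\omega_0^2}\Delta\Big).
\end{align}
The last term is the energy of the best product of coherent states, so it is at least $E_0$. Every ground state thus obeys
\begin{equation}
\av{n_y}\leq\bar n\equiv\frac{1+\Lambda^2/2\omega^2}{1-\lambda_y^2/\Lambda^2}.
\end{equation}

Concavity of the entropy and of the conditional entropy gives $S(\mathsf A)-S(\mathsf{AB})\leq\E(\mathsf A{:}\mathsf B)\leq S(\mathsf A)$. Hence, in a pure state, each of $S(\sx)-\E(\sx{:}\sj)$, $S(\sj)-\E(\sx{:}\sj)$, $\E(\sx{:}\sy)$ and $\E(\sy{:}\sj)$ lies between $0$ and $S(\sy)$. It follows that \emph{every pure ground state in this region satisfies, for all $N$ and every ordering of the parties,}
\begin{equation}\label{eq:trioff}
|\E(\mathsf{A};\mathsf{B}{:}\mathsf{C})|\leq S(\sy)\leq g(2\bar n+1).
\end{equation}
No Gaussian approximation was made, so this also holds exactly on the second-order lines.

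\section{Discussion}
\label{sec:disc}

The limits $N\to\infty$ and $\lambda_y\to\lambda_x$ do not commute for the entanglement in the two-mode Dicke model. Taking $N\to\infty$ first gives the Gaussian picture of Ref.~\cite{SML}, with separable modes. On the Goldstone line itself, the modes are entangled despite having no direct coupling, by an amount that can be read off from the excitation spectrum through $D=\nu_1\nu_2/\omega^2$. Moreover, Eqs.~\eqref{eq:tri} and~\eqref{eq:trioff} show that the size dependence of the tripartite entanglement does separate the first-order line of this model from its second-order lines. On the former, the whole divergence of the entropies is tripartite. On the latter, any divergence is carried by a single pair.

Our results have some limitations. They concern the sector $j=N/2$ of a closed system, exclude the endpoint $\lambda_x=\lambda_y=\lambda_c$, and give no rate of convergence. We have also not derived the crossover between the two orders of limits. Comparing a rotational energy of order $1/N$ with an anisotropy energy of order $N|\lambda_x-\lambda_y|$ suggests that $P$ stays uniform only for $|\lambda_x-\lambda_y|\ll N^{-2}$, in units of $\omega$. For large systems, the more relevant prediction is then Eq.~\eqref{eq:general} for a state with broken symmetry, where the entanglement is largest at $\varphi=\pi/4$. It would be interesting to apply the same method to the chiral Dicke model~\cite{Chiral}, whose U(1) symmetry needs no tuning of the couplings.

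\appendix

\section{Convergence of low-energy states}
\label{app:limit}

Splitting the spectrum of $v$ at a large fixed value of $|v|$ shows that
\begin{equation}\label{eq:wN}
\|[w_N(v)-w]\chi_N\|\to0
\end{equation}
whenever $\|\chi_N\|$ and $\|v\chi_N\|$ are bounded.

\emph{Trial states.} Let $\Psi=F(\vartheta)\psi_G(\bm\xi)$, with $\|F\|=1$ and $\|tF\|\leq1$. By Eq.~\eqref{eq:v}, $\|(v+p_s)\Psi\|\leq\|tF\|+c/r$. Inserting this in Eq.~\eqref{eq:form} and applying Eq.~\eqref{eq:wN} to $p_s\Psi$ gives, uniformly in $F$,
\begin{equation}\label{eq:trial}
\langle\Psi|K|\Psi\rangle\leq k_0+c\|tF\|+o(1).
\end{equation}
Projecting onto $|J_z|\leq j$ does not increase the left-hand side. It changes $\Psi$ by $o(1)$ in norm, since $|J_z|>j$ implies $|v|\geq\sqrt N/c$.

The eigenvalues of $t$ are spaced by $1/r$, so the lowest eigenvalue of $K$ is at most $k_0+o(1)$. We also have $\|tF\|\to0$ when $F$ is the eigenfunction with smallest $|t|$, multiplied by a smooth bump whose width is much larger than $N^{-1/2}$. A shrinking bump gives the states with broken symmetry mentioned in the main text.

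\emph{Lower bound.} Consider unit vectors $\psi_N(\bm\xi)$ in sectors $t=t_N$, with $\av K$ bounded. By Eq.~\eqref{eq:apriori} and the compactness of the oscillator resolvent, a subsequence converges in norm to some $\psi$. For a Schwartz function $\chi$,
\begin{equation}
\langle\chi|v\psi_N\rangle=t_N\langle\chi|\psi_N\rangle-\langle p_s\chi|\psi_N\rangle+O(1/r).
\end{equation}
The left-hand side is bounded. Choosing $\langle\chi|\psi\rangle\neq0$ shows that $t_N$ is bounded, so we may assume $t_N\to t$. Then $v\psi_N$ converges weakly to $(t-p_s)\psi$. By Eq.~\eqref{eq:wN} applied to $\chi$, $vw_N(v)\psi_N$ converges weakly to $w(t-p_s)\psi$. The vectors $\nabla\psi_N$ and $\bm\xi\psi_N$ also converge weakly. Weak lower semicontinuity of the three norms in Eq.~\eqref{eq:form} gives
\begin{equation}
\liminf\av K\geq\langle\psi|K_t|\psi\rangle\geq k_0+(1-D^{-2})t^2 .
\end{equation}
The lowest eigenvalue of $K$ therefore tends to $k_0$. Furthermore, $\av K\to k_0$ forces $t_N\to0$ and $|\langle\psi_G|\psi_N\rangle|\to1$, because the ground state of $K_{t=0}$ is unique.

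\emph{General states.} Dephasing in $t$ changes neither the energy, nor the distribution of $t$, nor the state $\int P\tau_\vartheta\,d\vartheta$. The dephased state is a mixture of vectors of definite $t$. For a low-energy sequence, Markov's inequality shows that all but a vanishing fraction of these vectors have vanishing excitation energy. Hence $t\to0$ in probability, and $\int P\langle\psi_G|\tau_\vartheta|\psi_G\rangle d\vartheta\to1$.

The latter limit implies Eq.~\eqref{eq:conv1}, since $\|\tau-\proj{\psi_G}\|_1\leq2(1-\langle\psi_G|\tau|\psi_G\rangle)^{1/2}$. Finally, $e^{i\eta t}$ shifts $\vartheta$ by $\eta/r$ and changes the state by at most $2\av{|e^{i\eta t}-1|^2}^{1/2}\to0$ in trace norm. This proves Eq.~\eqref{eq:conv2}.

\section{Gaussian states spread along the ring}
\label{app:gauss}

For $\M=\E$ or $\T$, let $\M_\varphi(\sigma)=\M(e^{-i\varphi\ell}\sigma e^{i\varphi\ell})$. Displacements are local, so this equals $\M(V_\varphi\sigma V_\varphi^\dagger)$.

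Let $G_\eta=e^{-i\eta p_s}\proj{\psi_G}e^{i\eta p_s}$, let $\gamma_b$ be the centered normal density of variance $b^2$, and put
\begin{equation}
Q_\zeta=(\pi b^2)^{-1/2}e^{-[(u-\zeta)^2+s^2]/2b^2}.
\end{equation}
We need the two normalized Gaussian states
\begin{align}
\sigma_b&=\int d\eta\,\gamma_b(\eta)G_\eta,\\
\sigma_b'&=\iint d\zeta\,d\eta\;Q_\zeta G_\eta Q_\zeta .
\end{align}
The first has the covariance matrix of $\psi_G$, with $b^2$ added to $\Var s$. The position kernel of the second is that of $\int G_\eta d\eta$, multiplied by $(\pi b^2)^{-1/2}\exp[-|\bm\xi-\bm\xi'|^2/4b^2-(s+s')^2/4b^2]$. In $\sigma_b'$, therefore, $s$ has variance $b^2/2$ and is uncorrelated with the other variables. These have the covariances of $\psi_G$, with $1/2b^2$ added to $\Var p_u$ and $\Var p_s$.

In both cases, as $b\to\infty$, $\Var s$ diverges, all other covariances stay bounded, and the block of $(\tilde u,p_u,p_s)$ tends to $C_3$. We claim that, uniformly in $\varphi$,
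\begin{gather}
\T_\varphi(\sigma_b),\ \T_\varphi(\sigma_b')\to f_\T(\varphi),\label{eq:B1}\\
\E_\varphi(\sigma_b)\leq f_\E(\varphi)+o(1),\label{eq:B2}\\
\E_\varphi(\sigma_b')\geq f_\E(\varphi)-o(1).\label{eq:B3}
\end{gather}

\emph{Negativity.} For a two-mode Gaussian state, $\T$ is the larger of $1$ and the spectral radius of $\tilde\Omega(2C)^{-1}$, where $\tilde\Omega$ is the symplectic form with the sign of $[q_y,p_y]$ reversed~\cite{VW}. After the rotation,
\begin{align}
u&=q_x\cos\varphi+q_y\sin\varphi,\nonumber\\
p_u&=p_x\cos\varphi+p_y\sin\varphi,\\
p_s&=-p_x\sin\varphi+p_y\cos\varphi.\nonumber
\end{align}
Thus $\tilde\Omega(\tilde u,p_u)=\cos2\varphi$, $\tilde\Omega(\tilde u,p_s)=-\sin2\varphi$ and $\tilde\Omega(p_u,p_s)=0$. In the variables $(\tilde u,p_u,p_s,s)$, $(2C)^{-1}$ tends to $\operatorname{diag}(\alpha,1/\alpha,D/\alpha,0)$. The squared spectral radius tends to $\cos^22\varphi+D\sin^22\varphi$, which is Eq.~\eqref{eq:B1}.

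\emph{Entanglement of formation.} If a pure Gaussian state has covariance matrix $C'\leq C$, its entanglement entropy is an upper bound on $\E$ for the Gaussian state with covariance matrix $C$~\cite{Wolf}. Adesso has recently proved that, for every two-mode Gaussian state, the least such bound equals $\E$~\cite{Adesso}. We use his theorem only for Eq.~\eqref{eq:B3}, so Eqs.~\eqref{eq:mainT} and~\eqref{eq:tri} do not depend on it.

A pure state with momentum wave function proportional to $\exp[-\bm p^{\mathsf T}(U+iU')\bm p/2]$, where $U$ and $U'$ are real symmetric matrices, has entanglement entropy $g(\nu)$ with
\begin{equation}\label{eq:nu}
\nu^2=1+\frac{U_{xy}^2+U_{xy}'^{\,2}}{\det U}\geq1+\frac{\Pi_{xy}^2}{\det\Pi}.
\end{equation}
Here $\Pi=U^{-1}/2$ is the covariance matrix of the momenta.

For Eq.~\eqref{eq:B2}, take $D'>D$, a real number $\mu$, and the wave function
\begin{equation}
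\exp\Big[-\frac{p_u^2+D'p_s^2}{2\alpha}+i\beta p_up_s+\frac i2\mu p_s^2\Big].
\end{equation}
It is a product state of $(\tilde u,p_u)$ and $(\tilde s,p_s)$. It agrees with $\psi_G$ on the first pair and has a strictly smaller $\Var p_s$. Its covariance matrix therefore lies below that of $\sigma_b$ for all large $b$. Equation~\eqref{eq:nu} gives
\begin{align}
4D'(\nu^2-1)={}&(D'-1)^2\sin^22\varphi\nonumber\\
&+\alpha^2(2\beta\cos2\varphi-\mu\sin2\varphi)^2 .
\end{align}
If $\sin2\varphi\neq0$, choose $\mu=2\beta\cot2\varphi$ and $D'$ close to $D$. Otherwise choose $D'$ large. In either case $g(\nu)$ is within any prescribed tolerance of $f_\E$ on a neighborhood of $\varphi$. Finitely many such neighborhoods cover the circle, which proves Eq.~\eqref{eq:B2}.

For Eq.~\eqref{eq:B3}, consider any pure covariance matrix below that of $\sigma_b'$. Up to errors $o(1)$, it has $\Var\tilde u\leq1/2\alpha$, $\Pi_{uu}\leq\alpha/2$ and $\Pi_{ss}\leq\alpha/2D$. Since $[\tilde u,p_u+ap_s]=i$ for every real $a$, the uncertainty relation gives
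\begin{equation}
\Pi_{uu}-\frac{\Pi_{us}^2}{\Pi_{ss}}\geq\frac1{4\Var\tilde u}\geq\frac\alpha2-o(1).
\end{equation}
Hence $\Pi_{uu}\to\alpha/2$, $\Pi_{us}^2/\Pi_{ss}\to0$ and $\Pi_{uu}/\Pi_{ss}\geq D-o(1)$. Now $\Pi_{xy}=\frac12(\Pi_{uu}-\Pi_{ss})\sin2\varphi+\Pi_{us}\cos2\varphi$ and $\det\Pi\leq\Pi_{uu}\Pi_{ss}$. Equation~\eqref{eq:nu} then yields
\begin{equation}
\sqrt{\nu^2-1}\geq\frac{D-1}{2\sqrt D}\,|\sin2\varphi|-o(1),
\end{equation}
with an error independent of $\varphi$ and of the chosen pure state. This proves Eq.~\eqref{eq:B3}.

\section{Entanglement of the full mixture}
\label{app:ring}

We extend $\E$ and $\T$ homogeneously to unnormalized states. Both are convex, lower semicontinuous, and nonincreasing on average under local measurements~\cite{Bennett,VW,Shirokov}. In addition, $\E$ is continuous on the compact set of two-mode states whose mean photon number is below any given bound~\cite{Shirokov}.

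The operator $W_\eta=V_\varphi^\dagger V_{\varphi+\eta/r}$ does not depend on $\varphi$. It is a rigid motion of the $\bm\xi$ plane that moves the origin by at most $|\eta|$, and it tends strongly to $e^{-i\eta p_s}$. Define
\begin{equation}
A_{\varphi,\eta}=P(\varphi+\eta/r)\,W_\eta\tau_{\varphi+\eta/r}W_\eta^\dagger .
\end{equation}
Equations~\eqref{eq:conv1} and~\eqref{eq:conv2} imply, for each $\eta$,
\begin{equation}\label{eq:A}
\int d\varphi\,\|A_{\varphi,\eta}-P(\varphi)G_\eta\|_1\to0 .
\end{equation}
The left-hand side is at most $2$, so the limit may be integrated against any finite measure in $\eta$. Below we let $N\to\infty$ at fixed $b$, and then $b\to\infty$.

\emph{Lower bounds.} Let each party measure its position quadrature weakly. The joint Kraus operators $(\pi b^2)^{-1/2}e^{-|\bm q-\bm z|^2/2b^2}$, with $\bm z\in\mathbb R^2$, are products of local operators. Write $\bm z=(r+\zeta)(\cos\varphi,\sin\varphi)$ and keep only the record of $\varphi$. By Eq.~\eqref{eq:mix}, the unnormalized output is $V_\varphi Y_\varphi V_\varphi^\dagger$, where
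\begin{equation}
Y_\varphi=\int_{-r}^\infty\!d\zeta\int_{-\pi r}^{\pi r}\!d\eta\,\Big(1+\frac\zeta r\Big)Q_\zeta A_{\varphi,\eta}Q_\zeta .
\end{equation}
Thus $\M(\rho_{\sx\sy})\geq\int d\varphi\,\M_\varphi(Y_\varphi)$.

On bounded ranges of $\zeta$ and $\eta$, Eq.~\eqref{eq:A} lets us replace the integrand by $P(\varphi)Q_\zeta G_\eta Q_\zeta$. Both integrands are positive and have total trace one. The contribution from outside a large range is therefore small for both, and
\begin{equation}
\int d\varphi\,\|Y_\varphi-P(\varphi)\sigma_b'\|_1\to0 .
\end{equation}
The function $\M_\varphi(\sigma_b')$ is continuous in $\varphi$, so lower semicontinuity at $\sigma_b'$ holds uniformly on the circle. Hence
\begin{equation}
\M(\rho_{\sx\sy})\geq\int d\varphi\,P(\varphi)\M_\varphi(\sigma_b')-o(1).
\end{equation}
Equations~\eqref{eq:B1} and~\eqref{eq:B3} now give all the lower bounds stated in Sec.~\ref{sec:eof}.

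\emph{Upper bound on $\E$.} Let $X_\varphi=\int d\eta\,\gamma_b(\eta)A_{\varphi,\eta}$. Then $\rho_{\sx\sy}=\int d\varphi\,V_\varphi X_\varphi V_\varphi^\dagger$, and convexity gives
\begin{equation}\label{eq:convex}
\M(\rho_{\sx\sy})\leq\int d\varphi\,\M_\varphi(X_\varphi).
\end{equation}
By Eq.~\eqref{eq:A}, $\int d\varphi\,\|X_\varphi-P(\varphi)\sigma_b\|_1\to0$. By Eq.~\eqref{eq:apriori}, $\int d\varphi\,\tr[X_\varphi(\bm p^2+\bm\xi^2)]\leq c(1+b^2)$.

A state with mean photon number $n$ has $\E\leq g(2n+1)$. The angles at which the normalized $X_\varphi$ has mean photon number above a large $n_0$ thus contribute $O(n_0^{-1}\ln n_0)$ to Eq.~\eqref{eq:convex}, uniformly in $N$. At the other angles we use the uniform continuity of $\E$. Letting $n_0\to\infty$ after $N\to\infty$, we obtain
\begin{equation}
\E(\rho_{\sx\sy})\leq\int d\varphi\,P(\varphi)\E_\varphi(\sigma_b)+o(1).
\end{equation}
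With Eq.~\eqref{eq:B2}, this completes the proof of Eqs.~\eqref{eq:general} and~\eqref{eq:mainE}.

\emph{Upper bound on $\T$.} Here we need a higher moment, which the ground state $\Psi$ provides. Write $K=\bm p^2+\mathcal V(\bm q)$. The matrix $\mathcal V$ is nonnegative, and $\nabla^2\mathcal V=4$. The eigenfunctions of $K$ are Schwartz functions, and integration by parts gives
\begin{align}
\|K\Psi\|^2={}&\|\bm p^2\Psi\|^2+\|\mathcal V\Psi\|^2\nonumber\\
&+2\sum_i\langle p_i\Psi|\mathcal V|p_i\Psi\rangle-4 .
\end{align}
Hence $\|\bm p^2\Psi\|\leq c$.

Choose the phase of $\psi_N$ so that $\psi_N\to\psi_G$. The vectors $e^{-i\varphi\ell}W_\eta\psi_N$ then converge in norm. In each of them, the operator $\mathcal H=1+q_x^2+p_x^4$ has mean at most $c(1+\eta^2)$. Its eigenvalues $\epsilon_i$ grow as $i^{4/3}$, so $\sum_i\epsilon_i^{-1}<\infty$.

Identify a two-mode vector $|B\rangle$ with its matrix of coefficients $B$. Splitting off the lowest $n$ levels of $\mathcal H$ gives
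\begin{equation}
\|B\|_1\leq\sqrt n\,\|B\|_2+\Big(\sum_{i>n}\epsilon_i^{-1}\Big)^{1/2}\|\mathcal H^{1/2}B\|_2 .
\end{equation}
The coefficient matrices of our vectors therefore converge in trace norm, with $\|B\|_1^2\leq c(1+\eta^2)$. The Schmidt decomposition shows that $\|(|B\rangle\langle B'|)^\Gamma\|_1=\|B\|_1\|B'\|_1$, so the partial transposes of the corresponding projectors converge in trace norm too.

By dominated convergence in $\varphi$ and $\eta$, the right-hand side of Eq.~\eqref{eq:convex} tends to $\int d\varphi\,\T_\varphi(\sigma_b)/2\pi$. Equation~\eqref{eq:B1} completes the proof of Eq.~\eqref{eq:mainT}.

\section{Nonzero temperature}
\label{app:thermal}

Let $\Xi(T)=\tr e^{-(H-E_0)/T}$. With $\varrho=(\bm q^2+w^2/\kappa^2)^{1/2}$, the eigenvalues of $\mathcal V(\bm q)$ are
\begin{equation}
(\varrho-\kappa j)^2+2\kappa\varrho n+\kappa^2(j+\tfrac14)+w,
\end{equation}
where $n=0,\dots,2j$. Since $\kappa\varrho\geq w$, the Golden-Thompson inequality gives
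\begin{equation}
\Xi(\omega/2)\leq c\int_0^\infty\varrho\,d\varrho\;e^{-(\varrho-\kappa j)^2}\leq cr .
\end{equation}

Fix $0<T\leq\omega/4$ and take $N$ large. There are at least $rT/\omega$ sectors with $|t|\leq T/\omega$. By Eq.~\eqref{eq:trial}, each contains a level within $cT$ of $E_0$, so $\Xi(T)\geq rT/c\omega$. Convexity of $\ln\Xi$ in $1/T$ then gives
\begin{equation}
\Big(\frac1T-\frac2\omega\Big)\av{H-E_0}_T\leq\ln\frac{\Xi(\omega/2)}{\Xi(T)}\leq\ln\frac{c\,\omega}T ,
\end{equation}
with $c$ independent of $T$. Thus $\lim_{T\to0}\limsup_{N\to\infty}\av{H-E_0}_T=0$.

Suppose that no $T_0$ with the property stated in Sec.~\ref{sec:eof} existed. We could then choose $T_k\to0$ and $N_k\to\infty$ whose Gibbs states form a low-energy sequence, with $\E(\sx{:}\sy)$ below half the value~\eqref{eq:mainE}. These states commute with $L$, so they have $P=1/2\pi$. This contradicts Eq.~\eqref{eq:general}.

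\end{document}
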